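# Mean field control with killing and common noise: a universal optimal feedback, and non-existence of strong optimal controls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hambly and Jettkant showed that a one-dimensional, nondegenerate McKean–Vlasov control problem with killing has an optimal control that ignores the cumulative intensity. Their control is adapted to an unspecified enlargement of the common noise filtration. We work in any dimension, with degenerate and controlled volatility and a controlled killing rate. We prove that one Borel feedback $g^*(t,x,\nu)$ yields an optimal control for every initial law, in a filtration where every martingale is a stochastic integral against the common noise. We then show that the enlargement cannot be removed. Even with constant volatilities and quadratic control cost, there may be no optimal control whose conditional law is adapted to the common noise. This also happens without killing, for costs of class $C^{1,\alpha}$ with any $\alpha<1$.

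## 1. Introduction

### 1.1 The problem

Let $\mathcal M$ be the set of subprobability measures $v$ on $\mathbb R^d$ with $m(v):=\langle v,|x|^2\rangle^{1/2}<\infty$, and write $|v|=v(\mathbb R^d)$. Weak convergence together with convergence of $m$ makes $\mathcal M$ Polish. Let $G$ be a compact metric space. The data are Borel maps
$$(b,\sigma,\lambda,f):[0,T]\times\mathbb R^d\times\mathcal M\times G\to\mathbb R^d\times\mathbb R^{d\times d}\times[0,\infty)\times\mathbb R,$$
$\sigma_0:[0,T]\times\mathbb R^d\times\mathcal M\to\mathbb R^{d\times d_0}$ and $\psi:\mathcal M\to\mathbb R$. We assume:

- **(A1)** For each $t$, all data are continuous in $(x,v,g)$.
- **(A2)** $|b|+\lambda\le C(1+|x|+m(v))$, $\ |\sigma|+|\sigma_0|\le C$, and $|f|+|\psi|\le C(1+|x|^2+m(v)^2)$.
- **(A3)** For each $(t,x,v)$, the set $\{((b,\sigma\sigma^\top,\lambda)(t,x,v,g),r):g\in G,\ r\ge f(t,x,v,g)\}$ is convex.

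A *weak setup* is a probability space with complete filtrations $\mathbb F\subset\mathbb G$ that carries a $\mathcal G_0$-measurable $\xi$ independent of $\mathcal F_T$, an $\mathbb F$-adapted $\mathbb G$-Brownian motion $W$, and a $\mathbb G$-adapted process $B$, such that:

- **(S1)** $B$ is a Brownian motion for $(\mathcal G_t\vee\mathcal F_T)_t$.
- **(S2)** $\mathbb E[\eta\mid\mathcal F_T]=\mathbb E[\eta\mid\mathcal F_t]$ for all bounded $\mathcal G_t$-measurable $\eta$.

This is a reformulation of [1, Definition 2.5] with zero initial intensity.

A *control* with initial law $\nu_0\in\mathcal P_2(\mathbb R^d)$ consists of a weak setup with $\xi\sim\nu_0$, a $\mathbb G$-progressive $G$-valued process $\gamma$, and a solution with $\mathbb E\sup_t|X_t|^2<\infty$ of
$$
\begin{aligned}
dX_t&=b(t,X_t,\nu_t,\gamma_t)\,dt+\sigma(t,X_t,\nu_t,\gamma_t)\,dB_t+\sigma_0(t,X_t,\nu_t)\,dW_t,\qquad X_0=\xi,\\
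\Lambda_t&=\int_0^t\lambda(s,X_s,\nu_s,\gamma_s)\,ds,\qquad \nu_t=\mathbb E[e^{-\Lambda_t}\delta_{X_t}\mid\mathcal F_T].
\end{aligned}
$$
Its cost is
$$J=\mathbb E\Big[\int_0^Te^{-\Lambda_t}f(t,X_t,\nu_t,\gamma_t)\,dt+\psi(\nu_T)\Big].$$
It is *optimal* if it minimises $J$ among all controls with initial law $\nu_0$, on all weak setups. In the *strong formulation* one has $\mathbb F=\mathbb F^W$, so $\nu$ is adapted to $W$.

### 1.2 Known results

The main control theorem of Hambly and Jettkant [1, Theorem 2.17] gives an optimal control $\gamma_t=g_t(X_t)$, where $g$ is an $\mathbb F$-progressive random field on some weak setup. It requires $d=1$, Lipschitz coefficients, $\sigma^2\ge c>0$, $\sigma_0=\sigma_0(t)$ and an initial density in $L^2$. The control may enter only the drift and the cost, in a separated linear-convex way. These hypotheses imply (A1)–(A3) and the existence of a control.

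The same authors later obtained two improvements by mimicking arguments.

- In [2] they treat $\mathbb R^d$, with bounded, uniformly elliptic coefficients and constant $\sigma_0$. The filtration is still a general one, so the adjoint backward SPDE contains an additional càdlàg martingale.
- In the revised version of [3] they treat the one-dimensional, nondegenerate, linear-convex case. They replace a given control by one of the form $g(t,X_t,\nu_t)$ at no greater cost. The function $g$ is built from the given control.

For $\lambda=0$, such a replacement is due to Lacker, Shkolnikov and Zhang [4]. Related problems without common noise are treated in [5, 6].

### 1.3 New results

**Theorem 1.** Assume (A1)–(A3). There is a Borel map $g^*:[0,T]\times\mathbb R^d\times\mathcal M\to G$ with the following property. Every $\nu_0\in\mathcal P_2(\mathbb R^d)$ that admits a control admits an optimal control such that:

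- **(a)** $\gamma_t=g^*(t,X_t,\nu_t)$.
- **(b)** $\mathbb F$ is generated by $(\nu,W)$, and $\nu$ is an $\mathbb F$-Markov process whose transition kernels do not depend on $\nu_0$.
- **(c)** $\mathcal F_0$ is trivial, and every square-integrable $\mathbb F$-martingale is a constant plus a stochastic integral against $W$.

Theorem 1 contains [1, Theorem 2.17] and removes all the restrictions listed above. Compared with [2, 3], it needs no ellipticity and allows $\sigma$ and $\lambda$ to be controlled. It also gives one feedback for all initial laws, together with (b) and (c).

On this setup the càdlàg martingale in the backward SPDEs of [1, Definition 2.1] is **identically zero**. This follows from (c), because that martingale starts at zero and is orthogonal to $W$.

Ellipticity is removed by the following superposition principle, which needs no regularity of the coefficients.

**Theorem 2.** Let $W$ be an $\mathbb F$-Brownian motion, with $\mathcal F_T$ countably generated. Let $\nu$ be a continuous adapted $\mathcal M$-valued process, with $\nu_0$ a deterministic probability measure and $\mathbb E\sup_tm(\nu_t)^2<\infty$. Let $b_t(x),\sigma_t(x),\sigma_{0,t}(x)$ and $\lambda_t(x)\ge0$ be progressive random fields with
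$$|b_t(x)|+\lambda_t(x)\le C(1+|x|+m(\nu_t)),\qquad|\sigma|+|\sigma_0|\le C.$$
Put $L_t\varphi=b_t\cdot\nabla\varphi+\frac12(\sigma_t\sigma_t^\top+\sigma_{0,t}\sigma_{0,t}^\top):\nabla^2\varphi-\lambda_t\varphi$, and suppose that
$$d\langle\nu_t,\varphi\rangle=\langle\nu_t,L_t\varphi\rangle\,dt+\langle\nu_t,\sigma_{0,t}^\top\nabla\varphi\rangle\cdot dW_t,\qquad\varphi\in C_c^\infty(\mathbb R^d).\tag{1}$$
Then the space extends to a weak setup, with the same $\mathbb F$ up to completion, that carries a process $X$ with
$$dX_t=b_t(X_t)\,dt+\sigma_t(X_t)\,dB_t+\sigma_{0,t}(X_t)\,dW_t,\qquad \nu_t=\mathbb E\big[e^{-\int_0^t\lambda_s(X_s)ds}\delta_{X_t}\mid\mathcal F_T\big].$$
Moreover, with $\Xi=1+|X_0|+\sup_t|\int_0^t(\sigma\,dB+\sigma_0\,dW)|$ and $C'$ depending only on $C$ and $T$,
$$\sup_t|X_t|\le C'\big(\Xi+\mathbb E[\Xi^2\mid\mathcal F_T]^{1/2}\big).\tag{2}$$

In view of Theorem 1(c), one may hope to take $\mathbb F=\mathbb F^W$. This is impossible even in the following model, where $d=d_0=1$ and $G=[-1,1]$:
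$$dX_t=\gamma_t\,dt+dB_t+dW_t,\qquad \lambda(t,x)=t^\kappa\bar\lambda(x),\qquad J=\mathbb E\int_0^Te^{-\Lambda_t}\big(\tfrac12\gamma_t^2+f_0(t,\nu_t)\big)dt.\tag{3}$$
Here
$$f_0(t,v)=\Phi(t,\langle v,\varphi_1\rangle,\dots,\langle v,\varphi_\ell\rangle),$$
with $\Phi$ bounded and continuous and each $\varphi_i$ bounded and Lipschitz.

**Theorem 3.** Fix any $T>0$, any $\kappa\ge0$, any bounded Lipschitz $\bar\lambda\ge0$ and any atomless $\nu_0\in\mathcal P_2(\mathbb R)$. There is such an $f_0$ for which optimal controls exist, but none has $\nu$ adapted to $\mathbb F^W$. More generally, none has $\nu$ adapted to $(\sigma(Z)\vee\mathcal F^W_t)_t$ for a random element $Z$ independent of $W$.

If $\alpha\in(0,1)$ and $(1-\alpha)(\kappa+\frac54)>\frac94$, then in addition $\sup_t\|\Phi(t,\cdot)\|_{C^{1,\alpha}}<\infty$.

Take $\kappa=0$, $\bar\lambda(x)=\min(x^-,1)$ and $\nu_0$ Gaussian. Then all hypotheses of [1, Theorem 2.17] hold, and the strong formulation has no optimal control.

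Taking $\bar\lambda=0$ and $\kappa$ large gives a standard mean field control problem with a $C^{1,\alpha}$ cost and no strong optimal control. This works for any $\alpha<1$ and any horizon. On short horizons the exponent is sharp.

**Proposition 4.** In model (3), suppose $\sup_t\|\Phi(t,\cdot)\|_{C^{1,1}}<\infty$. If $T$ is small enough in terms of this bound and the $\|\varphi_i\|_\infty$, then every optimal control has $\nu$ adapted to $\mathbb F^W$.

Strong optimal controls are known to fail to exist in classical problems with controlled volatility (see [7]). To my knowledge, Theorem 3 is the first such example for mean field control with common noise of the standard form (3). Whether smooth costs can produce one on long horizons is not settled here.

Several classical ideas are used:

- Krylov's Markov selection [8; 9, Chapter 12], applied to control in [10];
- the link between extremality and martingale representation, due to Jacod and Yor [11];
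- the exponential quasi-stationary law of Feller's subcritical branching diffusion;
- the sign recursion behind Tsirelson's example [12].

## 2. Proof of Theorem 2

We use the conservative superposition principle [4, Theorem 1.3], with $p=2$.

> Let $\mathcal F_T$ be countably generated. Let $\mu$ be a continuous adapted probability-valued solution of (1) with $\lambda=0$. Suppose the coefficients are progressive, $\sigma$ is symmetric and nonnegative, and $\mathbb E\int_0^T\langle\mu_t,|b_t|^2+|\sigma_t\sigma_t^\top+\sigma_{0,t}\sigma_{0,t}^\top|^2\rangle\,dt<\infty$. Then there is a filtered extension on which $W$ remains a Brownian motion. It carries a Brownian motion $\bar B$ independent of $\mathcal F_T$, and a solution $\bar X$ of the corresponding SDE with $\mathcal L(\bar X_t\mid\mathcal F_T)=\mu_t$. Moreover, $\mathcal F^{\bar X}_t$ is conditionally independent of $\mathcal F^{\bar B}_T\vee\mathcal F_T$ given $\mathcal F^{\bar B}_t\vee\mathcal F_t$.

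Set $\mathcal G_t=\mathcal F_t\vee\mathcal F_t^{\bar X}\vee\mathcal F_t^{\bar B}$. For bounded $\mathcal G_t$-measurable $\eta$, the variable $\mathbb E[\eta\mid\mathcal F_T\vee\mathcal F^{\bar B}_T]$ is $\mathcal F_t\vee\mathcal F^{\bar B}_t$-measurable. Since $\bar B$ is independent of $\mathcal F_T$, (S1) and (S2) follow.

In [4] the state and $W$ have equal dimension. This is arranged by adding constant coordinates to the state, or independent Brownian coordinates to $W$. Removing the latter from $\mathbb F$ afterwards preserves (S1), (S2) and $\mathcal L(\bar X_t\mid\mathcal F_T)=\mu_t$.

**Step 1: a conservative lift.** Testing (1) with cutoffs $\varphi(x/R)$ and letting $R\to\infty$ gives $|\nu_t|=1-\int_0^t\langle\nu_s,\lambda_s\rangle\,ds$. Hence
$$\mu_t(dx,dy)=\nu_t(dx)\,e^{-y}\mathbf 1_{y>0}\,dy+\Big(\int_0^t\lambda_s(x)\nu_s(dx)\,ds\Big)\delta_0(dy)$$
is a continuous adapted flow of probability measures on $\mathbb R^{d+1}$.

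For $\varphi\in C_c^\infty(\mathbb R^{d+1})$ put $\bar\varphi(x)=\int_0^\infty\varphi(x,y)e^{-y}dy$. Integration by parts gives
$$\int_0^\infty y\,(\partial_y^2-\partial_y)\varphi(x,y)\,e^{-y}dy=\varphi(x,0)-\bar\varphi(x).$$
Also $d\langle\mu_t,\varphi\rangle=d\langle\nu_t,\bar\varphi\rangle+\langle\nu_t,\lambda_t\varphi(\cdot,0)\rangle\,dt$. Together with (1), these identities show that $\mu$ solves the conservative equation associated with
$$
\begin{aligned}
dX_t&=\mathbf 1_{Y_t>0}\big(b_t\,dt+(\sigma_t\sigma_t^\top)^{1/2}d\tilde B_t+\sigma_{0,t}\,dW_t\big),\\
dY_t&=-\lambda_tY_t^+\,dt+(2\lambda_tY_t^+)^{1/2}\,dB'_t,
\end{aligned}
$$
where the coefficients are evaluated at $X_t$.

The growth bounds give the required integrability. The quoted theorem therefore provides a solution with $\mathcal L(X_t,Y_t\mid\mathcal F_T)=\mu_t$. In particular $Y\ge0$, and $Y_0$ is standard exponential and independent of $(X_0,\mathcal F_T)$.

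Write $\sigma=(\sigma\sigma^\top)^{1/2}O$, with $O$ an orthogonal matrix depending measurably on $\sigma$, and set $B=\int O^\top d\tilde B$. Then $(B,B')$ is a Brownian motion for $\mathcal H_t=\mathcal G_t\vee\mathcal F_T$, and $(\sigma\sigma^\top)^{1/2}d\tilde B=\sigma\,dB$.

**Step 2: a density process.** Let $\Lambda_t=\int_0^t\lambda_s(X_s)\,ds$ and $M=Ye^\Lambda$. Then $M$ is a nonnegative continuous $\mathbb H$-local martingale with
$$[M,B]=[M,W]=0,\qquad d[M]=2Me^\Lambda\,d\Lambda.$$
We show that it is a martingale. Put $\tau_n=\inf\{t:\Lambda_t\ge n\}\wedge T$. For any stopping time $\tau\le\tau_n$ with $[M]_\tau$ bounded, Doob's inequality gives
$$\mathbb EM_\tau^2\le2+2e^n\,\mathbb E\sup_{t\le\tau}M_t\le2+4e^n(\mathbb EM_\tau^2)^{1/2}.$$
Hence $M_{\cdot\wedge\tau_n}$ is an $L^2$-martingale.

Under $\mathbb P_n=M_{\tau_n}\mathbb P$, the processes $B$ and $W$ remain $\mathbb G$-Brownian motions, and the law of $(X_0,\nu)$ is unchanged. Linear growth and Gronwall's lemma give $\sup_n\mathbb E^{\mathbb P_n}\Lambda_T<\infty$. Therefore
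$$\mathbb EM_T\ge\mathbb P_n(\tau_n=T)\to1,$$
and $M$ is an $\mathbb H$-martingale.

**Step 3: change of measure.** Let $\hat{\mathbb P}=M_T\mathbb P$. Since $\mathbb E[M_T\mid X_0,\mathcal F_T]=1$, it agrees with $\mathbb P$ on $\sigma(X_0)\vee\mathcal F_T$. By Girsanov's theorem, $B$ remains an $\mathbb H$-Brownian motion and $W$ a $\mathbb G$-Brownian motion. For bounded $\mathcal G_t$-measurable $\eta$,
$$\hat{\mathbb E}[\eta\mid\mathcal F_T]=\mathbb E[M_t\eta\mid\mathcal F_T],$$
which is $\mathcal F_t$-measurable. So we have a weak setup under $\hat{\mathbb P}$.

Under $\hat{\mathbb P}$ the process $M$ never vanishes, so $\mathbf 1_{Y>0}\equiv1$ and $X$ solves the desired SDE. Furthermore,
$$\hat{\mathbb E}[e^{-\Lambda_t}\varphi(X_t)\mid\mathcal F_T]=\mathbb E[Y_t\varphi(X_t)\mid\mathcal F_T]=\langle\nu_t,\varphi\rangle.$$

Finally, Gronwall's lemma gives $\sup_{s\le t}|X_s|\le C'(\Xi+\int_0^tm(\nu_s)\,ds)$. Since $m(\nu_t)^2\le\hat{\mathbb E}[|X_t|^2\mid\mathcal F_T]$, a second application gives (2). ∎

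## 3. Proof of Theorem 1

### 3.1 Laws of controlled flows

Let $\Omega$ be the set of triples $(\nu,W,Q)$, where $\nu\in C([0,T];\mathcal M)$, $W\in C([0,T];\mathbb R^{d_0})$, and $Q$ is a measure on $[0,T]\times\mathbb R^d\times G$ with $(t,x)$-marginal $dt\,\nu_t(dx)$. With the weak topology for $Q$, this is a Polish space.

Let $\mathcal F^\circ_t$ be generated by the restrictions of $(\nu,W,Q)$ to $[0,t]$. Differentiating from the left in time, we write $Q=dt\,Q_t(dx,dg)$, with $(Q_t)$ predictable and $Q_t$ having first marginal $\nu_t$.

Let $h(t,x,v,g)$ satisfy the conditions imposed on $f$ in (A1)–(A2). Then
$$(s,t,\omega)\mapsto\int_s^t\langle Q_r,h(r,\cdot,\nu_r,\cdot)\rangle\,dr\quad\text{is continuous.}\tag{4}$$
To see this, let $\omega^n\to\omega$. The set $\{\nu^n_r\}$ is relatively compact in $\mathcal M$, so we may truncate $h$. The measures $Q^n(dr,dx,dg)\,\delta_{\nu_r^n}(dv)$ converge weakly, and their time marginals are at most Lebesgue measure. By the Scorza-Dragoni and Tietze theorems, $h$ agrees with a continuous function having the same bound, outside a set of times of arbitrarily small measure. This proves (4).

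Fix $g_0\in G$, and let $L\varphi(t,x,v,g)$ denote the generator in (1) formed from the data. For $(s,v)\in[0,T]\times\mathcal M$, let $\mathcal R(s,v)$ be the set of laws $P$ on $\Omega$ such that:

1. $\mathbb E^P\sup_tm(\nu_t)^2<\infty$.
2. On $[0,s]$ we have $\nu_t=v$, $W_t=0$ and $Q=dt\otimes v\otimes\delta_{g_0}$.
3. On $[s,T]$, $W$ is an $\mathbb F^\circ$-Brownian motion, and for all $\varphi\in C_c^\infty$,
$$N^\varphi_t:=\langle\nu_t-\nu_s,\varphi\rangle-\int_s^t\langle Q_r,L\varphi(r,\cdot,\nu_r,\cdot)\rangle\,dr=\int_s^t\Sigma^\varphi_r\cdot dW_r,\tag{5}$$
where $\Sigma^\varphi_r=\langle\nu_r,\sigma_0(r,\cdot,\nu_r)^\top\nabla\varphi\rangle$.

Condition 3 is equivalent to the martingale property of the bounded processes
$$\exp\Big(iu_0N^\varphi_t+iu\cdot W_t+\tfrac12\int_s^t|u_0\Sigma_r^\varphi+u|^2dr\Big),\tag{6}$$
for rational $(u_0,u)$ and $\varphi$ in a countable dense family. Indeed, this property says that $(N^\varphi,W)$ is a continuous martingale with the brackets prescribed by condition 3. Then $N^\varphi-\int\Sigma^\varphi\cdot dW$ has zero bracket.

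Put
$$A_0=\int_0^T\langle Q_t,f(t,\cdot,\nu_t,\cdot)\rangle\,dt+\psi(\nu_T).$$

**Lemma 5.** Every control with initial law $\nu_0$ induces a law $P\in\mathcal R(0,\nu_0)$ with $\mathbb E^PA_0=J$.

*Proof.* Set $Q_t=\mathbb E[e^{-\Lambda_t}\delta_{(X_t,\gamma_t)}\mid\mathcal F_T]$. By (S2), $\nu$ and $Q$ are $\mathbb F$-adapted. Apply Itô's formula to $e^{-\Lambda_t}\varphi(X_t)$ and condition on $\mathcal F_T$.

The $dB$ integral vanishes by (S1). By (S2), conditioning commutes with the $dW$ integral: this is immediate for simple integrands and extends by the Itô isometry. We obtain (5), in fact for all $\varphi\in C_b^2$. Take $P=\mathcal L(\nu,W,Q)$. ∎

We give laws on $\Omega$ the topology of weak convergence together with convergence of $\mathbb E\sup_tm(\nu_t)^2$. By (4) and (A2), the map $P\mapsto\mathbb E^PA_0$ is continuous.

**Lemma 6.** Every $P\in\mathcal R(s,v)$ satisfies
$$\mathbb E^P\sup_tm(\nu_t)^2\le C(|v|+m(v)^2).\tag{7}$$
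If $(s_n,v_n)\to(s,v)$ and $P_n\in\mathcal R(s_n,v_n)$, then a subsequence of $(P_n)$ converges to an element of $\mathcal R(s,v)$.

*Proof.* Mass is nonincreasing, so $\nu\equiv0$ if $v=0$. Otherwise, write $Q_t=\nu_t(dx)\,q_t(x,dg)$ and average $b$, $\sigma\sigma^\top$ and $\lambda$ against $q_t$. Theorem 2, applied to $\nu/|v|$ on $[s,T]$, gives
$$\nu_t=|v|\,\mathbb E[e^{-\Lambda_t}\delta_{X_t}\mid\mathcal F_T].$$
We hold $(X,\Lambda)$ constant before time $s$. Now (2) gives (7).

Consider the sequence $(P_n)$. If $v=0$, then (7) shows that $\sup_t(|\nu_t|+m(\nu_t)^2)\to0$ in mean.

If $v\ne0$, then $v_n/|v_n|$ converges in $\mathcal P_2$. By (2), the variables $\sup_t|X^n_t|^2$ are uniformly integrable, and so are their conditional expectations. Together with (A2), this shows that the laws of $(X^n,\Lambda^n)$ are relatively compact in $\mathcal P_2(C([0,T];\mathbb R^d\times\mathbb R_+))$. Random measures in $\mathcal P_2$ with relatively compact mean measures and uniformly integrable second moments are tight [13, Proposition B.1]. So the conditional laws of $(X^n,\Lambda^n)$ are tight. The path $\nu$ is a continuous function of this conditional law and of $|v_n|$.

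In both cases the laws of $\nu$ are tight and $\sup_tm(\nu_t)^2$ is uniformly integrable. Since $G$ is compact, $(P_n)$ is relatively compact. By (4), the bounded functionals (6) are continuous in $(s,\omega)$, so their martingale property passes to the limit. Conditions 1 and 2 also pass to the limit. ∎

Thus $\mathcal S=\{(s,v):\mathcal R(s,v)\neq\emptyset\}$ is closed. On $\mathcal S$, the correspondence $\mathcal R$ is upper hemicontinuous, hence measurable, and has compact convex values.

### 3.2 Selection

Let $A_1,A_2,\dots$ enumerate the following bounded continuous functionals on $\Omega$:

- $\int\phi\,dQ$, for $\phi$ in a countable measure-determining subset of $C_b([0,T]\times\mathbb R^d\times G)$;
- $\Psi(\nu_r)$, for rational $r\in[0,T]$ and $\Psi$ in a countable measure-determining subset of $C_b(\mathcal M)$.

Put $\mathcal R_{-1}=\mathcal R$. For $j\ge0$, let $V_j(s,v)$ be the minimum of $\mathbb E^PA_j$ over $\mathcal R_{j-1}(s,v)$, and let $\mathcal R_j(s,v)$ be the set of minimisers.

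By the measurable maximum theorem [14, Theorem 18.19], these correspondences are measurable on $\mathcal S$, with nonempty compact values. The same holds for $\mathcal R_\infty=\bigcap_j\mathcal R_j$. All of them therefore admit Borel selections.

Let $\theta_t:\Omega\to\Omega$ be the restart map. It replaces the history before $t$ by the constant history of condition 2 with $v=\nu_t$, and subtracts $W_t$ from the later part of $W$. Each $A_j-A_j\circ\theta_t$ is $\mathcal F_t^\circ$-measurable.

We claim that for $P\in\mathcal R_j(s,v)$ and $t\ge s$:

- **(C$_j$)** The conditional law $P^t_\omega$ of $\theta_t$ given $\mathcal F^\circ_t$ lies in $\mathcal R_j(t,\nu_t)$, $P$-almost surely.
- **(D$_j$)** Let $P'_w\in\mathcal R_j(t,w)$ be a Borel selection. Then the concatenation $P\otimes_tP'$, which follows $P$ until time $t$ and then $P'_{\nu_t}$, lies in $\mathcal R_j(s,v)$.

For $j=-1$, this is the stability of the countably many martingale conditions (6) under conditioning and concatenation [9, Theorems 1.2.10 and 6.1.2]. The integrability condition for the concatenation follows from (7).

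Suppose both claims hold for $j-1$, and let $P$ and $P'$ be as in (D$_j$). Then
$$
\begin{aligned}
V_j(s,v)&=\mathbb E^P[A_j-A_j\circ\theta_t]+\mathbb E^P\big[\mathbb E^{P^t_\omega}A_j\big]\\
&\ge\mathbb E^P[A_j-A_j\circ\theta_t]+\mathbb E^PV_j(t,\nu_t)=\mathbb E^{P\otimes_tP'}A_j\ \ge V_j(s,v).
\end{aligned}
$$
Both inequalities must be equalities, which proves (C$_j$) and (D$_j$). Consequently (C$_\infty$) holds as well.

### 3.3 The feedback

Fix a Borel selection $P_{t,v}\in\mathcal R_\infty(t,v)$. All members of $\mathcal R_\infty(t,v)$ have the same mean measure $\mathbb E[Q]$ and the same law of each $\nu_r$.

Let $P\in\mathcal R_\infty(0,\nu_0)$. By (C$_\infty$),
$$P(\nu_r\in\cdot\mid\mathcal F_t^\circ)=P_{t,\nu_t}(\nu_r\in\cdot),\qquad r\ge t.\tag{8}$$
Define the weak limit
$$\bar Q(t,v)=\lim_{n\to\infty}n\,\mathbb E^{P_{t,v}}\int_t^{t+1/n}Q_r\,dr$$
whenever $(t,v)\in\mathcal S$, $t<T$ and the limit exists. Otherwise put $\bar Q(t,v)=v\otimes\delta_{g_0}$. This is a Borel kernel with first marginal $v$. Disintegrate it as $\bar Q(t,v)=v(dx)\,q(t,x,v;dg)$, with $q$ jointly Borel.

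By Lebesgue differentiation and Fubini's theorem, for almost every $t$ we have $n\int_t^{t+1/n}Q_r\,dr\to Q_t$, $P$-almost surely. Test against a countable convergence-determining family and condition on $\mathcal F_t^\circ$. Conditional dominated convergence and (C$_\infty$) give
$$Q_t=\bar Q(t,\nu_t)\qquad dt\otimes P\text{-a.e.}\tag{9}$$

The set in (A3) is closed and convex, so it contains $\int(b,\sigma\sigma^\top,\lambda,f)\,dq$. By the measurable maximum theorem there is a Borel map $g^*(t,x,v)$ with
$$(b,\sigma\sigma^\top,\lambda)(t,x,v,g^*)=\int(b,\sigma\sigma^\top,\lambda)\,dq,\qquad f(t,x,v,g^*)\le\int f\,dq.\tag{10}$$
This map does not depend on $\nu_0$.

### 3.4 Conclusion

Suppose $\nu_0$ admits a control. Then $(0,\nu_0)\in\mathcal S$ by Lemma 5. By the Krein–Milman theorem, $\mathcal R_\infty(0,\nu_0)$ has an extreme point $P^*$. This set is a face of $\mathcal R(0,\nu_0)$, so $P^*$ is extreme in $\mathcal R(0,\nu_0)$.

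By (9) and (10), under $P^*$ the flow $\nu$ solves (1) with the data evaluated at $(t,x,\nu_t,g^*(t,x,\nu_t))$. Theorem 2 gives a control satisfying (a), with cost at most $\mathbb E^{P^*}A_0=V_0(0,\nu_0)$. By Lemma 5 it is optimal. Its filtration $\mathbb F$ is the completion of $\mathbb F^\circ$, so (8) and (9) give (b).

For (c), work in the right-continuous augmentation. Let $N$ be a mean-zero martingale with $|N|\le\frac12$ and $[N,W]=0$. Under $(1\pm N_T)P^*$, the process $W$ is still a Brownian motion and (5) still holds. Both laws therefore lie in $\mathcal R(0,\nu_0)$, and extremality gives $N=0$. In particular $\mathcal F_{0+}$ is trivial.

Now decompose any bounded martingale as a constant plus $\int H\cdot dW+N$, with $N_0=0$ and $[N,W]=0$. The jumps of $N$ are bounded, so $N$ is locally bounded. By stopping and scaling, $N=0$. Density extends the representation to all square-integrable martingales.

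All martingales are therefore continuous. Hence $\mathcal F_{t+}=\mathcal F_t$, and (c) holds for $\mathbb F$ itself. ∎

## 4. Proof of Theorem 3

We construct three statistics of $\nu_t$ that have no martingale part, and a fourth that tracks $W$. We then design the cost so that every optimal control passes a sign from one of the first three statistics to the next. Each transfer multiplies the sign by that of a Brownian increment, and the transfer times accumulate at $0$.

### Step 1: the statistics

Choose distinct $k_0,k_1,k_2\in(0,1]$ so small that $c_j(v):=\langle v,e^{ik_jx}\rangle$ is nonzero at $v=\nu_0$. Let $\mathcal D$ be the set where all $c_j(v)\ne0$ and $c_0(v)/c_0(\nu_0)\notin(-\infty,0]$.

On $\mathcal D$, put $r_j(v)=\langle v,\bar\lambda e^{ik_jx}\rangle/c_j(v)$. For an invertible $3\times3$ matrix $K$, define $\zeta=(z,y)\in\mathbb R^3\times\mathbb R$ by
$$z(t,v)=K\Big(\log\Big|\frac{c_j(v)}{c_j(\nu_0)}\Big|+\frac{k_j^2t}2+\frac{t^{\kappa+1}}{\kappa+1}\operatorname{Re}r_j(\nu_0)\Big)_{j=0,1,2},\qquad y(v)=\frac1{k_0}\operatorname{Arg}\frac{c_0(v)}{c_0(\nu_0)}.$$
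Define $\pi=(\pi^z,\pi^y)$ and $\rho=(\rho^z,\rho^y)$ by
$$
\begin{aligned}
\pi^z(x,v)&=K\Big(\operatorname{Re}\frac{ik_je^{ik_jx}}{c_j(v)}\Big)_j,&\qquad\pi^y(x,v)&=\operatorname{Re}\frac{e^{ik_0x}}{c_0(v)},\\
\rho^z(v)&=-K\big(\operatorname{Re}(r_j(v)-r_j(\nu_0))\big)_j,&\rho^y(v)&=-\operatorname{Im}r_0(v)/k_0.
\end{aligned}
$$

A nontrivial combination of sinusoids with distinct positive frequencies has only countably many zeros. Since $\nu_0$ is atomless, we can therefore choose $K$ so that
$$\langle\nu_0,\pi^z(\cdot,\nu_0)\pi^z(\cdot,\nu_0)^\top\rangle=I_3.\tag{11}$$

For any control, (5) with $\varphi=e^{ik_jx}$ reads
$$dc_j=\big(ik_j\mathbb E[e^{-\Lambda_t}\gamma_te^{ik_jX_t}\mid\mathcal F_T]-k_j^2c_j-t^\kappa\langle\nu_t,\bar\lambda e^{ik_jx}\rangle\big)dt+ik_jc_j\,dW_t.$$
Write $\zeta_t=(z_t,y_t)=\zeta(t,\nu_t)$. While $\nu_t\in\mathcal D$, Itô's formula for $\log c_j$ gives
$$d\zeta_t=\big(\mathbb E[e^{-\Lambda_t}\gamma_t\,\pi(X_t,\nu_t)\mid\mathcal F_T]+t^\kappa\rho(\nu_t)\big)dt+(0,0,0,1)^\top dW_t,\qquad\zeta_0=0.\tag{12}$$

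### Step 2: the cost

Put $\beta=\kappa+\frac54$ and
$$t_n=2^{-n^2},\qquad I_n=[(1-2^{-n})t_n,\,t_n],\qquad a_n=t_n^\beta,\qquad\eta_n=2^{-n}\sqrt{t_n}.$$
Note that $I_n\subset(t_{n+1},t_n]$. Choose smooth functions as follows:

- $\chi_n\ge0$ is supported in $I_n$, with $\int\chi_n=1$, $\chi_n\le C2^n/t_n$ and $|\chi_n'|\le C4^n/t_n^2$.
- $H:\mathbb R\to[-1,1]$ satisfies $H(u)=\operatorname{sign}u$ for $|u|\ge\frac1{10}$.
- $h$ has compact support, and $h(u)=u$ for $|u|\le2$.
- $\vartheta$ is supported in the unit ball of $\mathbb R^4$ and equals $1$ near $0$.

Set
$$S(u,w)=\tfrac12(1+H(w))H(u-\tfrac12)-\tfrac12(1-H(w))H(u+\tfrac12).$$
If $\varepsilon\in\{\pm1\}$ and $\varepsilon w\ge1$, then $S(u,w)=\varepsilon H(u-\varepsilon/2)$.

Let $z^{[n]}$ be the coordinate of $z$ with index $n\bmod3$. For a large $n_0$ with $t_{n_0}<T$, define
$$U(t,z,y)=-\vartheta(z,y)\sum_{n\ge n_0}a_n^2\,\chi_n(t)\,h\Big(\frac{z^{[n]}}{a_n}\Big)\,S\Big(\frac{z^{[n+1]}}{a_{n+1}},\frac y{\eta_n}\Big).$$
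With $\nabla=\nabla_{(z,y)}$ and all derivatives of $U$ evaluated at $(t,\zeta(t,v))$, let
$$
\begin{aligned}
p(t,x,v)&=\nabla U\cdot\pi(x,v),\\
F(t,v)&=-\partial_tU-\tfrac12\partial_y^2U-t^\kappa\nabla U\cdot\rho(v)+\tfrac12\langle v,p(t,\cdot,v)^2\rangle,\\
f_0(t,v)&=F(t,v)/|v|.
\end{aligned}
$$

The condition $|\zeta|\le1$ confines $(c_0,c_1,c_2)$ to a compact set on which the logarithms and the argument are smooth. It also bounds $|v|\ge|c_0(v)|$ from below. We may therefore extend $U(t,\zeta(t,v))$, $p$, $F$ and $f_0$ by zero outside $\mathcal D$ without loss of smoothness.

Let $\mathbf m(v)$ list the real and imaginary parts of $\langle v,e^{ikx}\rangle$, for $k\in\{k_i,\,k_i\pm k_j\}$, and of $\langle v,\bar\lambda e^{ik_jx}\rangle$. This list includes $|v|$. Then $f_0=\Phi(t,\mathbf m(v))$. After multiplying by a fixed smooth cutoff that does not change $f_0$, the function $\Phi(t,\cdot)$ is smooth and compactly supported in Euclidean space.

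Write $q\lesssim t_n^a$ if $|q|\le2^{Cn}t_n^a$ uniformly for $t\in I_n$. Note that $2^{Cn}=t_n^{-o(1)}$. We have $U\lesssim t_n^{2\beta-1}$. In this notation, a derivative in $t$, $y$ or $z$ costs a factor $t_n^{-1}$, $t_n^{-1/2}$ or $t_n^{-\beta}$, respectively. Hence
$$\partial_tU,\ \partial_y^2U\lesssim t_n^{2\beta-2},\qquad\nabla_zU\lesssim t_n^{\kappa+1/4},\qquad\partial_yU\lesssim t_n^{2\kappa+1}.\tag{13}$$
The largest bound in $F$ comes from $t^\kappa\nabla_zU$. Each derivative in $\mathbf m$ costs at most $t_n^{-\beta}$, so
$$D_{\mathbf m}^j\Phi\lesssim t_n^{(2-j)\beta-9/4},\qquad j=0,1,2.$$

Since $2\beta>\frac94$, the function $\Phi$ is bounded and continuous, including at $t=0$. Interpolation gives $\|\Phi(t,\cdot)\|_{C^{1,\alpha}}\lesssim t_n^{(1-\alpha)\beta-9/4}$, which proves the regularity assertion of the theorem. By (13), we can fix $n_0$ so large that $|p|\le1$.

### Step 3: the optimal controls

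Apply Itô's formula and (12) to $U(t,\zeta_t)$. This process vanishes at $T$ and tends uniformly to $0$ as $t\downarrow0$. For every control we obtain
$$J=\tfrac12\,\mathbb E\int_0^Te^{-\Lambda_t}\big(\gamma_t+p(t,X_t,\nu_t)\big)^2dt.\tag{14}$$

Use the control $0$ on $[0,\delta]$ and the feedback $-p$ afterwards. On $[\delta,T]$, the function $p$ is bounded and Lipschitz in $(x,c_0,c_1,c_2)$. Each $c_j(\nu_t)$ is the conditional expectation of a bounded Lipschitz function of $(X_t,\Lambda_t)$. Picard iteration therefore gives a solution, and its cost is at most $\delta/2$.

Thus the value is $0$. By Theorem 1 it is attained, and by (14) every optimal control satisfies
$$\gamma_t=-p(t,X_t,\nu_t)\qquad dt\otimes\mathbb P\text{-a.e.}\tag{15}$$

### Step 4: every optimal flow obeys a sign recursion

Fix an optimal control. The estimates in this step hold almost surely, for small $t$ or large $n$, with random constants.

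For bounded Lipschitz $\varphi$, the state equation gives $|\langle\nu_t-\nu_0,\varphi\rangle|\le C_\varphi(\sqrt t+|W_t|)$. Therefore $\mathbf m(\nu_t)=\mathbf m(\nu_0)+O(t^{2/5})$. In particular, for small $t$ we have $\nu_t\in\mathcal D$, and $\vartheta=1$ near $\zeta_t$.

Insert (15) into (12), and use (11) and $\rho^z(\nu_0)=0$. This gives
$$y_t=W_t+O(t),\qquad\dot z_t=-\nabla_zU(t,\zeta_t)+e_t,\tag{16}$$
where, by (13),
$$|e_t|\le C\big(t^{2/5}|\nabla_zU|+|\partial_yU|+t^{\kappa+2/5}\big)=O(t^{\kappa+2/5}).$$
Consequently,
$$\int_0^{t_n}|e_t|\,dt=O(t_n^{\beta+3/20})=o(a_{n+1}).\tag{17}$$

With the convention $\operatorname{sign}0=1$, define
$$\varepsilon_n=\operatorname{sign}(W_{t_n}-W_{t_{n+1}}),\qquad u_n=z^{[n]}_{t_n}/a_n,\qquad s_n=\operatorname{sign}u_n.$$
Set $u_n=0$ if $\nu_{t_n}\notin\mathcal D$. We make four observations.

**(i) For large $n$, $\varepsilon_ny_t\ge\eta_n$ on $I_n$.** By the Borel–Cantelli lemma, eventually
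$$|W_{t_n}-W_{t_{n+1}}|\ge n^{-2}\sqrt{t_n},\qquad |W_{t_{n+1}}|+\sup_{t\in I_n}|W_t-W_{t_n}|\le n^{-3}\sqrt{t_n}.$$
For the second bound, note that its left side has $L^2$ norm at most $C2^{-n/2}\sqrt{t_n}$. Now use (16).

**(ii) $z^{[n]}_{t_{n+1}}=o(a_n)$.** On $I_{n+1}$, the function $U$ does not depend on $z^{[n]}$ near $\zeta_t$. For $j\ge n+2$,
$$\int_{I_j}|\nabla_zU(t,\zeta_t)|\,dt\le Ca_j^2/a_{j+1}=C4^\beta a_{j-1}.$$
These bounds sum to $O(a_{n+1})$. Now use (16) and (17).

**(iii) Let $E_n=\{|u_{n+1}-\varepsilon_n/2|\ge\frac14\}$. For large $n$, on $E_n$,**
$$\big|u_n-\varepsilon_n\operatorname{sign}(u_{n+1}-\varepsilon_n/2)\big|\le\tfrac14.\tag{18}$$
To prove this, start at time $t_{n+1}$. Stop at $t_n$, or earlier if one of the inequalities
$$|z_t^{[n+1]}/a_{n+1}-u_{n+1}|<\tfrac18,\qquad|z_t^{[n]}/a_n|<2$$
fails. Both hold initially, by (ii). Until we stop, (i) and the definitions of $H$ and $h$ give
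$$\partial_{z^{[n+1]}}U=0,\qquad-\partial_{z^{[n]}}U=a_n\chi_n(t)\,\varepsilon_n\operatorname{sign}(u_{n+1}-\varepsilon_n/2).$$
By (16), (17) and (ii), the left sides of the two inequalities are then $o(1)$ and at most $1+o(1)$, respectively. So neither inequality fails. Integrating up to $t_n$ gives (18).

**(iv) $E_n$ occurs infinitely often.** The sign $\varepsilon_n$ is fair and independent of $\mathcal F_{t_{n+1}}$. That $\sigma$-field determines $u_{n+1}$ and all $E_j$ with $j>n$. At least one value of $\varepsilon_n$ makes $E_n$ occur. Successive conditioning gives
$$\mathbb P\Big(\bigcap_{n=N}^{N+l}E_n^c\Big)\le2^{-l-1},$$
which proves (iv).

For large $n$, (18) shows that $E_n$ implies $|u_n|\ge\frac34$. This in turn implies $E_{n-1}$ and $\operatorname{sign}(u_n-\varepsilon_{n-1}/2)=s_n$. By (iv) and downward induction, $E_n$ holds for all large $n$. Hence, almost surely,
$$s_n=\varepsilon_ns_{n+1}\qquad\text{for all sufficiently large }n.\tag{19}$$

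### Step 5: the recursion has no strong solution

Suppose $\nu$ is adapted to $(\sigma(Z)\vee\mathcal F_t^W)_t$, with $Z$ independent of $W$. Then $s_n=s_n(Z,W)$ is a measurable function of $Z$ and $W|_{[0,t_n]}$. Choose $N$ such that, with probability at least $\frac34$, (19) holds for all $n\ge N$.

For $l\ge N$, let $W^l$ be obtained from $W$ by changing the sign of its increments on $[t_{l+1},t_l]$. Then $(Z,W^l)$ has the same law as $(Z,W)$. This change reverses $\varepsilon_l$, and it preserves $s_{l+1}$ and $\varepsilon_N,\dots,\varepsilon_{l-1}$.

With probability at least $\frac12$, the identity $s_N=\varepsilon_N\cdots\varepsilon_l\,s_{l+1}$ holds for both pairs. Therefore
$$\mathbb E|s_N(Z,W)-s_N(Z,W^l)|\ge1\qquad\text{for all }l\ge N.\tag{20}$$

On the other hand, the $\sigma$-fields $\mathcal A_l=\sigma(Z,\,W_t-W_{t_l}:t\ge t_l)$ increase to $\sigma(Z,W)$. Replacing $W$ by $W^l$ does not change $\mathcal A_l$-measurable functions. So the left side of (20) is at most $2\,\mathbb E|s_N-\mathbb E[s_N\mid\mathcal A_l]|$, which tends to $0$ by martingale convergence. This is a contradiction. ∎

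## 5. Proof of Proposition 4

Let $F(t,v)=|v|f_0(t,v)$, and let $\|\cdot\|$ be the total variation norm. By hypothesis there is a constant $C_0$ such that
$$F\big(t,\tfrac{v+v'}2\big)\le\tfrac12F(t,v)+\tfrac12F(t,v')+C_0\|v-v'\|^2.$$
Assume $8C_0T<1$.

By Section 3, an optimal control induces a minimiser of $\mathbb E^PA_0$ over $\mathcal R(0,\nu_0)$. Write $Q_t=\nu_t(dx)\,q_t(x,dg)$ and replace $q_t$ by the Dirac mass at its barycentre $g_t(x)$. This preserves (5) and does not increase the cost.

Take two copies $(\nu,g)$ and $(\nu',g')$ that are conditionally independent given $W$. As in the Yamada–Watanabe construction, $W$ is a Brownian motion in their joint filtration. Define
$$\bar\nu=\tfrac12(\nu+\nu'),\qquad\bar g\,\bar\nu=\tfrac12(g\nu+g'\nu'),\qquad D=\int_0^T\big(\langle\nu_t,(g_t-\bar g_t)^2\rangle+\langle\nu_t',(g_t'-\bar g_t)^2\rangle\big)dt.$$
By linearity, $(\bar\nu,\bar g)$ also satisfies (5).

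Apply Theorem 2 and condition on $\mathcal F_T$. After a shift by $W$, the flows $\nu$ and $\bar\nu$ are the marginals of two killed diffusions. These have unit volatility, bounded drifts, and the same initial law and killing rate. By Girsanov's theorem, the relative entropy of the killed path laws is $\frac12\int_0^T\langle\nu_s,(g_s-\bar g_s)^2\rangle\,ds$. Pinsker's inequality then gives
$$\|\nu_t-\bar\nu_t\|^2\le\int_0^T\langle\nu_s,(g_s-\bar g_s)^2\rangle\,ds.$$
The same holds for $\nu'$, so $\|\nu_t-\nu_t'\|^2\le2D$.

The quadratic cost of $(\bar\nu,\bar g)$ equals the average of the two quadratic costs minus $D/4$. Optimality therefore gives
$$0\le\big(2C_0T-\tfrac14\big)\,\mathbb ED.$$
Hence $D=0$ and $\nu=\nu'$. Since two conditionally independent copies coincide, $\nu$ is $\sigma(W)$-measurable. The increments of $W$ after time $t$ are independent of $\mathcal F_t$, so $\nu_t$ is $\mathcal F^W_t$-measurable. ∎
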